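# The elementary theory of Dedekind cuts in exponential o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a model of the theory of $\mathbb R_{\exp}$, of $\mathbb R_{\mathrm{an},\exp}$, or of the Pfaffian closure of a polynomially bounded structure with analytic cell decomposition. For every cut $p$ of $M$ we determine the theory of $M$ expanded by $p$, over arbitrary parameters, and we describe the definable sets. The invariants come from an infinite sequence of cuts, obtained from $p$ by taking invariance groups and logarithms in turn. We also characterize the exponential o-minimal theories for which these invariants yield model completeness.

## 1. Introduction

Let $p=(p^L,p^R)$ be a Dedekind cut of an o-minimal expansion $M$ of a real closed field. Tressl [Tr2, (4.4)] determined the theory of $(M,p^L)$, over any set of parameters, when $M$ is polynomially bounded with archimedean prime model. His invariants are built from three cuts: $p$ and the upper edges of its invariance group and its invariance ring. By [Mi], the o-minimal expansions of the real field not covered by his theorem are those defining the exponential function. We treat the exponential case, where the three cuts must be replaced by an infinite sequence.

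Throughout, $T$ is a complete o-minimal expansion of the theory of real closed fields in a language $\mathcal L$. We assume that there is a $0$-definable isomorphism $\exp:(M,+,<)\to(M^{>0},\cdot,<)$ with $\exp'=\exp$. Its inverse is $\log$, and $\exp_n,\log_n$ denote iterates. The language $\mathcal L(\mathcal D)$ has an additional predicate for $p^L$.

We use the terminology of [Tr1] and [Tr2]. The *upper edge* $Y^+$ of $Y\subseteq M$ is the cut with right part $\{x\mid x>Y\}$. The *invariance group* of $p$ is $G(p)=\{a\in M\mid a+p=p\}$, and $\hat p=G(p)^+$. The *signature* $\operatorname{sign}p$ is $\pm1$ if $p=a\pm\hat p$ for some $a\in M$, and $0$ otherwise. We call such an $a$ a *centre* of $p$. The set $Z(p)$ of centres is empty or a coset of $G(p)$.

If $G(p)$ is $0$ or $M$, then $p$ is dense or definable in $M$. These cuts are understood for every $T$ (see [Tr2, (2.2)]). We call all other cuts *proper*.

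**(1.1) Definition.** The *derived cuts* of a proper cut $p$ are
$$p_0=p,\qquad p_{n+1}=\log\big(G(p_n)^+\big).$$
We write $G_n=G(p_n)$ and $\sigma_n=\operatorname{sign}p_n$. The *length* of $p$ is the least $n$ with $p_n=p_{n+1}$, or $\infty$ if there is none. The length together with the sequence $(\sigma_n)_{n\in\mathbb N}$ is denoted by $\Sigma(p)$.

For example, let $a>\mathbb Z$ and $p=\{a^k\mid k\in\mathbb N\}^+$. Then $p_1=(\log a)\cdot\mathbb Z^+$, $p_2=\log_2a+\mathbb Z^+$ and $p_3=p_4=\mathbb Z^+$.

**(1.2) Definition.** We write $Q_ny\,\psi(y)$ if $\psi(y)$ holds for all $y\in M$ sufficiently close to $p_n$ on the left. If $\sigma_n=-1$ we use the right side instead. For $A\prec M$, the *limit type* $t(p/A)$ is the set of all $\mathcal L(A)$-formulas $\varphi(y_0,\dots,y_n)$, $n\in\mathbb N$, such that $Q_0y_0\dots Q_ny_n\,\varphi$ holds.

Our main result is Theorem (4.6). It says that for proper cuts $p,q$ of $M,N$ and $A\prec M,N$,
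$$(M,p^L)\equiv_A(N,q^L)\iff \Sigma(p)=\Sigma(q)\ \text{ and }\ t(p/A)=t(q/A).$$
Consequently the sets $0$-definable in $(M,p^L)$ are exactly the sets
$$\{\bar c\in M^k\mid Q_0y_0\dots Q_ny_n\ \varphi(\bar c,y_0,\dots,y_n)\},\qquad\varphi\text{ an }\mathcal L\text{-formula}.$$
Moreover, every new cut definable in $(M,p^L)$ is the image of some $p_n$ under a function definable in $M$.

We prove this for theories that are *bounded at cuts*, a growth condition defined in (2.4). In section 5 we verify the condition for $\mathbb R_{\exp}$, for $\mathbb R_{\mathrm{an},\exp}$, and for every exponential reduct of the Pfaffian closure of a polynomially bounded structure with analytic cell decomposition. No assumption is made on the cut. In section 6 we show:

(a) The condition is equivalent to model completeness with respect to the derived cuts and their centres (see (4.8) and (6.1)).

(b) Every sequence of signatures occurs, and no finite set of the quantifiers $Q_n$ suffices (see (6.3)).

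We do not know whether every exponential o-minimal theory is bounded at cuts, so we do not obtain a description for all of them. A positive answer would imply that they are all exponentially bounded (6.2). That problem is open; see [Fu].

Earlier results in the exponential case concern special cuts. Van den Dries and Lewenberg [vdD-L] treat $T$-convex rings. Tressl proves model completeness when the edge of the invariance ring is a definable image of the edge of a $T$-convex ring. Under that assumption he also determines the theory of convex subgroups [Tr2, (2.8), (3.2)]. Ealy and Maříková [EM] eliminate quantifiers, after adding constants, for cuts whose Morley sequences have a certain symmetry. They show that some convex subrings of models of $\mathrm{Th}(\mathbb R_{\exp})$ lack it.

One of our three growth conditions is Tressl's signature alternative. Freni [Fr] proved it for a class of theories containing those of $\mathbb R_{\exp}$ and $\mathbb R_{\mathrm{an},\exp}$, using the differential field of germs at a cut. We use the same field and similar mean value estimates. Our rank argument adapts Rosenlicht's argument for Hardy fields [Ro], which was applied to Pfaffian closures at $+\infty$ in [LMS]. The description of definable sets by external parameters goes back to [BP], and independence of cuts is studied in [Tr3].

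## 2. Derived cuts

If $M\prec N$ and $X\subseteq N$, then $M\langle X\rangle$ is the definable closure of $M\cup X$. Let $p$ be a cut of $M$ and $y\in N$. We write $y<p$ if $y\le a$ for some $a\in p^L$, and we define $y>p$ similarly. Otherwise $y$ realizes $p$, written $y\models p$. The least and the largest cut of $N$ extending $p$ are its *extreme extensions*. They coincide if and only if $p$ is omitted in $N$.

Two cuts are *equivalent*, $p\sim q$, if $q$ is realized in $M\langle\alpha\rangle$ for $\alpha\models p$. This is an equivalence relation [Ma, Lemma 3.1]. It means that some definable function, continuous and strictly monotone on an interval around $p$, maps $p$ to $q$. Such a function maps the realizations of $p$ onto those of $q$.

An element is *finite* if its absolute value is bounded by an integer. For a convex subgroup $G$ of $M$ we put
$$G^{\max}=\{g\in N\mid |g|<c\text{ for all }c\in M\text{ with }c>G\},$$
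where $N$ will be clear from the context. The extreme extensions of $G^+$ are the upper edges of $G^{\max}$ and of the convex hull of $G$.

**(2.1) Remarks.** Let $p$ be a proper cut.

(a) Since $G_n^+$ is invariant under doubling, $\log 2\in G_{n+1}$. Hence $\mathbb Z\subseteq G_n$ for $n\ge1$, and all $p_n$ are proper. Each $p_n^L$ is $0$-definable in $(M,p^L)$.

(b) For $n\ge2$ we have $p_n>0$, so $p_{n+1}=\log G_n^+\le G_n^+\le p_n$. It follows, for every $n$, that $p_n=p_{n+1}$ if and only if $p_n$ is the upper edge of a convex subgroup closed under $\exp$.

(c) If $a_n$ is a centre of $p_n$, then $p_n=a_n+\sigma_n\exp(p_{n+1})$. Given centres $a_k,\dots,a_{n-1}$, the strictly monotone function
$$\mu_{k,n}(z)=a_k+\sigma_k\exp\big(a_{k+1}+\sigma_{k+1}\exp(\cdots(a_{n-1}+\sigma_{n-1}\exp z)\cdots)\big)$$
therefore maps $p_n$ to $p_k$. We let $\mu_{k,k}$ be the identity.

**(2.2) Lemma.** *Let $p$ be a proper cut of signature $0$ and let $\beta\in N$ realize $p$. Then the set of realizations of $p$ in $N$ is $\beta+G(p)^{\max}$.*

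*Proof.* Let $G=G(p)$. If $c\in M$ and $c>G$, there is $a\in M$ with $a<p<a+c$. So two realizations differ by less than $c$.

Now let $y\le a<p$ with $a\in M$. Since $p\ne a+G^+$, there is $a'\in p^L$ with $a'-a>G$. Then $\beta-y>a'-a$, so $\beta-y\notin G^{\max}$. The case $y>p$ is symmetric. □

**(2.3) Lemma.** *Let $q$ be an extreme extension to $N$ of a proper cut $p$ of $M$. Then for all $n$:*

*(a) $q_n$ is an extreme extension of $p_n$.*

*(b) $\operatorname{sign}q_n=0$ if and only if $\sigma_n=0$ and $p_n$ is omitted in $N$.*

*(c) If $\sigma_n\neq0$, then $\operatorname{sign}q_n=\sigma_n$ and $Z(p_n)\subseteq Z(q_n)$.*

*Proof.* By induction it suffices to show that $\hat q$ is an extreme extension of $\hat p$, and to prove (b) and (c) for $n=0$. Let $G=G(p)$.

If $p=a\pm G^+$, then $q=a\pm H^+$, where $H$ is $G^{\max}$ or the convex hull of $G$. If $\sigma_0=0$ and $\beta\in N$ realizes $p$, then $q=\beta\pm(G^{\max})^+$ by (2.2). In both cases the assertions follow.

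Finally suppose that $\sigma_0=0$ and $N$ omits $p$. Let $\beta\models q$. An element $g\in N$ lies in $G(q)$ if and only if $\beta+g\models p$. So $G(q)=G^{\max}$ by (2.2). A centre of $q$ would realize $p$, again by (2.2). Hence $\operatorname{sign}q=0$. □

**(2.4) Definition.** $T$ is *bounded at cuts* if the following hold for every proper cut $p$ of every model $M$, and all realizations $x,y$ of $p$ with $y\in M\langle x\rangle$.

**(B1)** If $\operatorname{sign}p=0$, then $p\not\sim\hat p$.

**(B2)** If $p$ has length $0$, then $y\le\exp_nx$ for some $n$.

**(B3)** If $p$ has infinite length and every $p_n$ has a centre $a_n$, then $x_n-y_n$ is finite for some $n\geq1$.

In (B3) the centres are arbitrary, $x_0=x$ and $x_{n+1}=\log|x_n-a_n|$. Thus $x_n\models p_n$ and $x=\mu_{0,n}(x_n)$. The $y_n$ are defined in the same way.

Condition (B1) is the signature alternative of [Tr1]. Each condition bounds the definable functions fixing $p$: by translations, by iterates of $\exp$, or by translations in an iterated logarithmic coordinate.

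**(2.5) Lemma.** *Assume* (B1), *and let $p$ be a proper cut of signature $0$. For every $n$ there is $N\succ M$ which omits $p$ and realizes $p_1,\dots,p_n$. In particular $p\not\sim p_n$ for $n\ge1$.*

*Proof.* For $n=0$ take $N=M$. Suppose $N$ works for $n$, and let $q$ be the unique extension of $p$ to $N$. By (2.3), $q$ has signature $0$, while $q_1,\dots,q_n$ have nonzero signature. Hence $\hat q\sim q_1\sim q_{n+1}$.

Let $\gamma\models\hat q$. Then $N\langle\gamma\rangle$ realizes $q_{n+1}$, hence $p_{n+1}$. By (B1) it omits $q$, hence $p$. □

## 3. Independent cuts

This section does not use the exponential function.

**(3.1) Definition.** A family $(r_i)_{i\in I}$ of nondefinable cuts of $M$ is *independent* if all tuples $\bar\beta=(\beta_i)_{i\in I}$ with $\beta_i\models r_i$ have the same type over $M$.

Such a family has the following two properties.

(a) Each $r_i$ is omitted in $M\langle\beta_j\mid j\ne i\rangle$. Indeed, $\beta_i$ can be chosen outside this model, so every choice of $\beta_i$ lies outside it.

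(b) Let $\varphi(\bar x,\bar y)$ be an $\mathcal L$-formula and $\bar c\in M^k$. By compactness, $\varphi(\bar c,\bar\beta)$ holds if and only if $\varphi(\bar c,\bar y)$ holds on some product of intervals of $M$ around the $r_i$. Hence the *trace* $\{\bar c\in M^k\mid\varphi(\bar c,\bar\beta)\}$ is $0$-definable in $(M,(r_i^L)_{i\in I})$.

**(3.2) Proposition.** *Let $(r_i)_{i\in I}$ and $(s_i)_{i\in I}$ be countable independent families of cuts of $M$ and $N$, realized by $\bar\beta$ and $\bar\gamma$. Suppose that $\mathcal M=(M,(r_i^L))$ and $\mathcal N=(N,(s_i^L))$ are $\kappa$-saturated, where $\kappa>|\mathcal L|+\aleph_0$ is regular. Consider isomorphisms*
$$\theta:A\langle\bar\beta\rangle\to B\langle\bar\gamma\rangle\quad\text{with}\quad A\prec M,\ \ B\prec N,\ \ |A|<\kappa,\ \ \theta(A)=B,\ \ \theta(\bar\beta)=\bar\gamma .$$
*Let $\mathcal F$ be the set of all such isomorphisms extending a given one. Suppose that every $\theta\in\mathcal F$ satisfies*
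$$y\models r_i\iff\theta(y)\models s_i\qquad(i\in I,\ y\in A\langle\bar\beta\rangle).\tag{$*$}$$
*Then $\theta|_A$ is an elementary map from $\mathcal M$ to $\mathcal N$ for every $\theta\in\mathcal F$.*

*Proof.* The relation $y<r_i$ means that $y<\beta_i$ and $y\not\models r_i$. So by $(*)$ we have $y<r_i$ if and only if $\theta(y)<s_i$, and likewise for $>$. In particular $\theta|_A$ respects the new predicates.

We show that $\mathcal F$ has the back and forth property. Fix $\theta\in\mathcal F$ and $c\in M$. By symmetry it suffices to extend $\theta$ within $\mathcal F$ so that $c\in A$.

*Step 1.* We may assume:

(C) If $y\in A\langle\bar\beta\rangle\cup\{\pm\infty\}$ does not realize $r_i$, then some element of $A$ lies strictly between $y$ and $r_i$.

By saturation there is $e\in r_i^L$ above all $y\in A\langle\bar\beta\rangle$ with $y<r_i$. Choose $e'\in s_i^L$ in the same way. The cuts of $e$ over $A\langle\bar\beta\rangle$ and of $e'$ over $B\langle\bar\gamma\rangle$ correspond under $\theta$. So $\theta$ extends to a member of $\mathcal F$ sending $e$ to $e'$. The same works on the right. Doing this infinitely often for each $i$ and each side, and taking the union, gives (C).

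By (C), the restriction $r_i|A$ is nondefinable, and every element of $A\langle\bar\beta\rangle$ realizing $r_i|A$ realizes $r_i$.

*Step 2.* Let $y\in A\langle\bar\beta\rangle\setminus A$ and let $s$ be its cut over $A$. We claim that $y\notin M$, that $s$ is nondefinable, and that every $y'\in A\langle\bar\beta\rangle$ realizing $s$ has the same cut over $M$ as $y$.

Choose a minimal finite $S\subseteq I$ such that $s$ is realized in $A\langle\beta_k\mid k\in S\rangle$. Fix $j\in S$ and put
$$E_0=A\langle\beta_k\mid k\in S\setminus\{j\}\rangle,\qquad E=A\langle\beta_k\mid k\in I\setminus\{j\}\rangle .$$
The cut $s$ has a unique extension to $E_0$, and this extension is equivalent to the cut of $\beta_j$ over $E_0$. So every extension of $E_0$ realizing $s$ also realizes $r_j|A$. By (C) and (3.1)(a), $E$ omits $r_j|A$. Hence $E$ omits $s$.

Thus $y=f(\beta_j)$ for an $E$-definable function $f$ which maps the unique extension of $r_j|A$ to $E$ onto the unique extension of $s$. The former is nondefinable, hence so are the latter and $s$. If $y$ were in $M$, then $\beta_j=f^{-1}(y)$ would contradict (3.1)(a).

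Finally, $y'=f(\beta')$ for some $\beta'\in A\langle\bar\beta\rangle$ realizing $r_j|A$. Then $\beta'\models r_j$, so replacing $\beta_j$ by $\beta'$ does not change the type of $\bar\beta$ over $M$. Hence $y$ and $y'$ have the same type over $M$.

*Step 3.* Suppose $c\notin A$. Then $c\notin A\langle\bar\beta\rangle$ by Step 2. Let $y<c<y'$ with $y,y'\in A\langle\bar\beta\rangle\cup\{\pm\infty\}$. If no element of $A$ lay strictly between $y$ and $y'$, then either one of them would realize a definable cut of $A$, or both would realize the same cut of $A$. Step 2 excludes both possibilities.

So the conditions $\theta(y)<z<\theta(y')$ are finitely satisfiable in $B$. They are definable in $\mathcal N$ by (3.1)(b), so some $d\in N$ satisfies all of them. Then $\theta$ extends to a member of $\mathcal F$ sending $c$ to $d$. □

## 4. The elementary theory of cuts

In this section $T$ is bounded at cuts.

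**(4.1) Definition.** Let $p$ be a proper cut of $M$ and let $J=\{n\mid\sigma_n=0\}$. If $J$ is infinite, put $I=J$. Otherwise put $I=J\cup\{m\}$. Here $m$ is the length of $p$ if this is finite, and the least natural number above $J$ if not. In both cases $m>J$. The cuts $p_i$ with $i\in I$ are the *basic cuts* of $p$.

A *frame* $(\bar a,\bar\beta)$ of $p$ consists of centres $a_n\in Z(p_n)$ for $n\notin J$ and realizations $\beta_i\models p_i$ for $i\in I$.

The sets $I$ and $J$ depend only on $\Sigma(p)$. By (2.1)(c), every derived cut is equivalent to a basic cut.

**(4.2) Lemma.** *The basic cuts are independent.*

*Proof.* We treat finite sets $S\subseteq I$ by induction on their size. Let $|S|>1$ and $i=\min S$, so that $\sigma_i=0$. By (2.5), some extension of $M$ omits $p_i$ and realizes $p_j$ for all $j\in S\setminus\{i\}$. By induction the type of $(\beta_j)_{j\in S\setminus\{i\}}$ over $M$ is unique. So $p_i$ is omitted in the model generated by this tuple, and it has a unique extension to that model. □

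**(4.3) Theorem.** *Let $p,q$ be proper cuts of $M,N$ with $\Sigma(p)=\Sigma(q)$, and let $A_0\prec M,N$. If some frame of $p$ and some frame of $q$ have the same $\mathcal L$-type over $A_0$, then $(M,p^L)\equiv_{A_0}(N,q^L)$.*

*Proof.* Let the frames be $(\bar a,\bar\beta)$ and $(\bar b,\bar\gamma)$. We may assume that both structures are sufficiently saturated. Indeed, centres remain centres in elementary extensions, and by (4.2) new choices of $\bar\beta,\bar\gamma$ do not change the types over $A_0$.

We apply (3.2) to the basic cuts, starting with the isomorphism $A_0\langle\bar a,\bar\beta\rangle\to A_0\langle\bar b,\bar\gamma\rangle$. This will prove the theorem, because $p=\mu_{0,i}(p_i)$ for $i=\min I$, and the same formula gives $q$ from $\bar b$ and $q_i$. Let $\theta\in\mathcal F$ and $y\in A\langle\bar\beta\rangle$. We have to check $(*)$.

*Case 1.* $J$ is finite and $i=m$.

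The model $E=M\langle\beta_j\mid j\in J\rangle$ omits $p_m$. Let $p'$ be the unique extension of $p_m$ to $E$. By (2.3), the derived cuts of $p'$ have the same signatures as those of $p_m$, and the $a_n$ with $n\ge m$ are centres for them. The length of $p'$ is $0$ if $p$ has finite length, and it is infinite otherwise. If $y\models p_m$, then $y\models p'$ and $E\langle y\rangle=E\langle\beta_m\rangle$.

If $p$ has finite length, then (B2), applied over $E$ in both directions, gives
$$y\models p_m\iff\log_n\beta_m\le y\le\exp_n\beta_m\ \text{ for some }n.$$
If $p$ has infinite length, then (B3) gives
$$y\models p_m\iff y=\mu_{m,n}(z),\ \ \beta_m=\mu_{m,n}(z')\ \text{ for some }n>m\text{ and some }z,z'\text{ with }z-z'\text{ finite}.$$
The implications from right to left follow from (2.1). The same criteria hold for $q_m$, and $\theta$ preserves them. So $(*)$ holds for $i=m$.

*Case 2.* $i\in J$.

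Let $i'$ be the successor of $i$ in $I$. The function $\nu=\exp\circ\,\mu_{i+1,i'}$ maps $p_{i'}$ to $G_i^+$. By (2.2),
$$y\models p_i\iff|y-\beta_i|\le\nu(\beta_{i'})\ \text{ or }\ |y-\beta_i|=\nu(z)\text{ for some }z\models p_{i'}.$$
The same holds for $q$. There is at most one $z$ with $|y-\beta_i|=\nu(z)$, and it lies in $A\langle y,\beta_i\rangle$. So $(*)$ for $i$ and $y$ follows from $(*)$ for $i'$ and the elements of $A\langle y,\beta_i\rangle$.

If $J$ is finite, we conclude by downward induction from Case 1. If $J$ is infinite, fix $n$ and consider only $y\in A\langle\beta_j\mid j\le n\rangle$. For $i>n$ both sides of $(*)$ are false, by (4.2) and (3.1)(a). Downward induction within $A\langle\beta_j\mid j\le n\rangle$ then gives $(*)$ for $i\le n$. □

**(4.4) Corollary.** *Let $p$ be a proper cut of $M$ and let $\bar\beta$ realize its basic cuts.*

*(a) The subsets of $M^k$ definable with parameters in $(M,p^L)$ are exactly the sets $\{\bar c\in M^k\mid\varphi(\bar c,\bar\beta)\}$ with $\varphi$ an $\mathcal L(M)$-formula.*

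*(b) Let $r$ be a nondefinable cut of $M$. Then $r^L$ is definable in $(M,p^L)$ if and only if $r$ is equivalent to a basic cut. This basic cut is unique.*

*Proof.* (a) By (3.1)(b) and (4.2), each trace is defined by an $\mathcal L(\mathcal D)$-formula, which also defines the corresponding trace in every elementary extension. These formulas are closed under Boolean combinations. By (4.3), with centres chosen in $M$, two tuples in an elementary extension which satisfy the same such formulas have the same type over $M$. Now apply compactness.

(b) The implication from right to left is clear, and uniqueness follows from (4.2). Let $r^L$ be definable. By (a) and o-minimality, $r$ is realized by some $\gamma\in M\langle\beta_k\mid k\in S\rangle$ with $S\subseteq I$ finite. Take $S$ minimal. We must show that $|S|=1$.

Suppose $i<j$ lie in $S$. Put $E=M\langle\beta_k\mid k\in S\setminus\{i,j\}\rangle$ and $N=E\langle\gamma\rangle$. By minimality $r$ is omitted in $E\langle\beta_i\rangle$ and in $E\langle\beta_j\rangle$. Hence $N$ omits $p_i$ and $p_j$. By exchange $\beta_j\in N\langle\beta_i\rangle$, so the unique extensions $p_i'$ and $p_j'$ to $N$ are equivalent. By (2.3), $p_i'$ has signature $0$ and $p_j'$ is its $(j-i)$-th derived cut. This contradicts (2.5). □

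It remains to eliminate the choice of a frame.

**(4.5) Lemma.** *Let $\mathbf Q=Q_{k_1}z_1\dots Q_{k_s}z_s$.*

*(a) There is a tuple $\bar\xi$ with $\xi_l\models p_{k_l}$ such that $\mathbf Q\,\varphi(\bar z)\iff\varphi(\bar\xi)$ for all $\mathcal L(M)$-formulas $\varphi$. In particular $t(p/A)$ is a complete type.*

*(b) If $\sigma_j=0$ and all $k_l>j$, then $Q_jy\,\mathbf Q\,\varphi\iff\mathbf Q\,Q_jy\,\varphi$ for all $\mathcal L(M)$-formulas $\varphi(y,\bar z)$.*

*Proof.* (a) Suppose $\xi_2,\dots,\xi_s$ represent the inner quantifiers. Let $\xi_1$ realize the least extension of $p_{k_1}$ to $M\langle\xi_2,\dots,\xi_s\rangle$, or the largest if $\sigma_{k_1}=-1$. By o-minimality, $\varphi(\bar\xi)$ is equivalent to $Q_{k_1}z_1\,\varphi(z_1,\xi_2,\dots,\xi_s)$.

(b) By (a), each of the two strings is represented by a tuple $(\xi,\bar\xi)$, where $\xi\models p_j$ and $\bar\xi$ represents $\mathbf Q$. So it suffices to show that $M\langle\bar\xi\rangle$ omits $p_j$.

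If $f(\bar\xi)\models p_j$ for an $M$-definable $f$, then $p_j^L=\{c\mid\mathbf Q\ c<f(\bar z)\}$ is definable in $(M,p_{j+1}^L)$. By (4.4)(b), $p_j\sim p_n$ for some $n>j$. This contradicts (2.5). □

**(4.6) Theorem.** *Let $T$ be bounded at cuts. Let $M,N\models T$, let $A\prec M,N$, and let $p,q$ be proper cuts of $M,N$. Then $(M,p^L)\equiv_A(N,q^L)$ if and only if*

*(i) $p$ and $q$ have the same length, and $\operatorname{sign}p_n=\operatorname{sign}q_n$ for all $n$;*

*(ii) $t(p/A)=t(q/A)$.*

*Proof.* Both conditions are expressed by $\mathcal L(\mathcal D)$-sentences over $A$, so they are necessary. For the converse we may assume that both structures are sufficiently saturated. By (4.3) it is enough to construct a frame of $p$ whose type over $A$ depends only on $\Sigma(p)$ and $t(p/A)$.

Choose $a_n\in M$ for $n\notin J$ recursively. We require that $a_n$ satisfies every $\mathcal L(\mathcal D)$-formula $\psi(y)$ over $A\cup\{a_k\mid k<n,\ k\notin J\}$ for which $Q_ny\,\psi(y)$ holds. This is possible by saturation. Because of the side chosen in (1.2), $a_n$ is a centre of $p_n$. Let $\bar\beta$ realize the basic cuts. Put $\eta_n=\beta_n$ for $n\in J$, and $\eta_n=a_n$ otherwise.

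*Claim.* The sequence $(\eta_n)_{n\in\mathbb N}$ realizes $t(p/A)$.

Let $Q_0y_0\dots Q_ny_n\,\varphi$ hold. Using (4.5)(b), move the quantifiers $Q_j$ with $j\in J$ to the innermost position, beginning with the largest $j$. The outer variables are treated as parameters. By (4.5)(a) and (4.2), the resulting inner block says that $\varphi$ holds with $\beta_j$ in place of $y_j$. The remaining quantifiers are in increasing order, so by the choice of the $a_k$ we may substitute $a_k$ for $y_k$ one after the other. This proves the claim.

If $J$ is infinite, we are done. Otherwise we must also determine the type of $\beta_m$. Let $n\ge m$, let $\varphi(y_0,\dots,y_n,z)$ be an $\mathcal L(A)$-formula, and put
$$\chi(y)=\varphi\big(\eta_0,\dots,\eta_n,\mu_{m,n+1}(y)\big).$$
The cut $p_{n+1}\sim p_m$ is omitted in $M\langle\beta_j\mid j\in J\rangle$. So $\chi$ has constant truth value on an interval of $M$ around $p_{n+1}$, and this is the truth value of $\varphi(\eta_0,\dots,\eta_n,\beta_m)$.

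By (3.1)(b), the trace of $\chi$ on $M$ is definable over $A$ and the $a_k$ with $k\le n$. By the choice of $a_{n+1}$ we obtain
$$\varphi(\eta_0,\dots,\eta_n,\beta_m)\iff\chi(a_{n+1}).$$
The right-hand side is decided by $\Sigma(p)$ and $t(p/A)$. □

**(4.7) Corollary.** *Fix $\Sigma$. Let $T_\Sigma$ be the extension of $T$ saying that $\mathcal D$ is the left part of a proper cut $p$ with $\Sigma(p)=\Sigma$. Modulo $T_\Sigma$, every $\mathcal L(\mathcal D)$-formula $\psi(\bar x)$ is equivalent to a formula $Q_0y_0\dots Q_ny_n\,\varphi(\bar x,\bar y)$ with $\varphi$ in $\mathcal L$.*

*Proof.* By (4.5)(a), formulas of this shape are closed under Boolean combinations up to equivalence. If two tuples in models of $T_\Sigma$ satisfy the same such formulas, we may identify their $\mathcal L$-definable closures and apply (4.6). So they have the same type, and compactness gives the result. □

Call $(N,q^L)$ a *faithful extension* of $(M,p^L)$ if $M\prec N$, the cuts are proper, $\Sigma(q)=\Sigma(p)$, and for all $n$ the cut $q_n$ extends $p_n$ and $Z(p_n)\subseteq Z(q_n)$.

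**(4.8) Corollary.** *Every faithful extension is elementary.*

*Proof.* Centres chosen in $M$, together with realizations of the basic cuts of $q$, form a frame of both cuts. Apply (4.3) with $A_0=M$. □

## 5. Theories of finite rank

We now show that the standard exponential theories are bounded at cuts.

Let $M\models T$, let $x\notin M$, and put $H=M\langle x\rangle$. For $M$-definable $F$, the rule $F(x)\mapsto F'(x)$ defines a derivation of $H$ with constant field $M$. We write $g^\dagger=g'/g$.

Let $v$ be the valuation of $H$ whose ring consists of the finite elements. We write $f=O(g)$, $f=o(g)$ and $f\asymp g$ for $v(f)\ge v(g)$, $v(f)>v(g)$ and $v(f)=v(g)$. An element $g\ne0$ is *new* if $v(g)\notin v(M^\times)$. Every realization of the upper edge of a convex subgroup of $M$ is new. For a field $M\subseteq E\subseteq H$ put
$$\Psi(E)=\{v(g^\dagger)\mid g\in E\text{ is new}\}.$$

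**(5.1) Definition.** $T$ has *finite rank* if for all $M$ and $x$, and all $f\in H$, the set $\Psi\big(M(x,f,f',f'',\dots)\big)$ is finite.

**(5.2) Lemma.** *Let $g\in H$ be new, and let $f,h,u\in H$ with $h\neq0$.*

*(a) If $f=O(1)$, then $f'=o(g^\dagger)$.*

*(b) If $h$ is not new, then $h^\dagger=o(g^\dagger)$. If $h\asymp g$, then $h^\dagger\asymp g^\dagger$.*

*(c) If $f=o(g)$, then $f'=o(g')$.*

*(d) If $u$ is new and $u^\dagger=O(g^\dagger)$, then $(g^\dagger/u^\dagger)^\dagger=o(g^\dagger)$.*

*(e) For fields $M\subseteq E\subseteq E_1\subseteq H$ we have $|\Psi(E_1)\setminus\Psi(E)|\le\operatorname{trdeg}(E_1/E)$.*

*Proof.* (a) We may assume $g>0$. Since $H=M\langle g\rangle$, we have $f=F(g)$ for an $M$-definable $F$, and $f'/g^\dagger=gF'(g)$. Suppose that $|F(g)|\le k$ and $|gF'(g)|\ge1/k$ for some $k\in\mathbb N$. Both inequalities hold on an $M$-definable interval around $g$ on which $F$ is $C^1$. As $g$ is new, this interval contains $[g,2^ng]$ for all $n$. The mean value theorem gives $|F(2^ng)-F(g)|\ge n/(2k)$, which is impossible for $n>4k^2$.

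(b) Apply (a) to $h/c$, where $c\in M$ and $c\asymp h$, respectively to $h/g$.

(c) Use $f'=(f/g)g'+g\,(f/g)'$ and (a).

(d) Put $w=u^\dagger/g^\dagger$. Then $w'=o(u^\dagger)$ by (a), so $w^\dagger=o(g^\dagger)$.

(e) Let $g_1,\dots,g_k\in E_1$ be new and positive, with the values $v(g_i^\dagger)$ distinct and outside $\Psi(E)$. Let $h=\prod g_i^{\lambda_i}$ with integers $\lambda_i$ not all zero. Then $h^\dagger\asymp g_i^\dagger$ for some $i$. By (b), $h$ is new and $v(h)\notin v(E^\times)$. So the $v(g_i)$ are linearly independent modulo $v(E^\times)$, and the $g_i$ are algebraically independent over $E$. □

**(5.3) Theorem.** *If $T$ has finite rank, then $T$ is bounded at cuts.*

*Proof.* Let $x$ realize a proper cut $p$, and put $G=G(p)$.

*Condition* (B1). Suppose $\operatorname{sign}p=0$.

*Claim 1.* If $g$ is new, then $1/g^\dagger\in G^{\max}$.

Otherwise $|g^\dagger|\le1/c$ for some $c\in M$ with $c>G$. Write $\log|g|=F(x)$. Then $|F'|\le1/c$ on an interval around $p$. Choose $a\in p^L$ in this interval with $x-a<c$. Then $|F(x)-F(a)|\le1$, so $g\asymp\exp F(a)\in M$. This is a contradiction.

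*Claim 2.* If $w\in G^{\max}$, then $w'=o(1)$.

Otherwise $w=F(x)$, where $F$ has no zero and $|F'|\ge1/k$ on an interval around $p$, for some $k\in\mathbb N$. Suppose $|F|$ is increasing there. Since $\operatorname{sign}p=0$, the interval contains $a<a'$ in $p^L$ with $a'-a>G$. Then $|w|>|F(a')|\ge(a'-a)/k>G$, a contradiction. If $|F|$ is decreasing, argue on the right of $p$.

Now suppose that $g_0\in H$ realizes $G^+$, and put $g_{n+1}=|g_n/g_n'|$. If $g_n$ realizes $G^+$, then $g_{n+1}\in G^{\max}$ by Claim 1, and $g_n=o(g_{n+1})$ by Claim 2. So all $g_n$ realize $G^+$, and the values $v(g_n^\dagger)=-v(g_{n+1})$ are distinct. The $g_n$ lie in the differential field generated by $g_0$. This contradicts finite rank.

*Conditions* (B2) *and* (B3). Suppose that every $p_n$ has a centre $a_n$, and let $y\in H$ realize $p$. Define $x_n,y_n$ as in (2.4) and put
$$g_n=|x_n-a_n|,\qquad h_n=|y_n-a_n|.$$
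These elements realize $G_n^+$, so they are new. We have $g_{n+1}'=\pm g_n^\dagger$, and $g_{n+1}$ is not finite. Hence $g_{n+1}^\dagger=o(g_n^\dagger)$. The same holds for the $h_n$.

Let $E$ be the differential field generated by $M$, $x$ and $y$, and let $r=|\Psi(E)|$. We assume $g_r^\dagger=O(h_r^\dagger)$; in the other case the two sequences are interchanged. The field $E_1=E(g_1,\dots,g_r)$ is closed under the derivation, and $|\Psi(E_1)|\le2r$ by (5.2)(e).

*Claim 3.* For each $j\le r$ there is $\tilde h_j\in E_1$ with $\tilde h_j\asymp h_j$.

Take $\tilde h_0=h_0$. Given $\tilde h_j$ with $j<r$, put $z=\tilde h_j^\dagger/g_r^\dagger\in E_1$. By (5.2)(b) we have $\tilde h_j^\dagger\asymp h_j^\dagger=\pm h_{j+1}'$. Therefore
$$z=\varepsilon\cdot h_{j+1}\cdot(h_{j+1}^\dagger/g_r^\dagger)\quad\text{with }\varepsilon\asymp1 .$$
Since $g_r^\dagger=O(h_{j+1}^\dagger)$, parts (b) and (d) of (5.2) give $z^\dagger\asymp h_{j+1}^\dagger$. So $\tilde h_{j+1}=\tilde h_j^\dagger/z^\dagger$ satisfies $\tilde h_{j+1}\asymp h_{j+1}$. This proves the claim.

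Thus $\Psi(E_1)$ contains $v(g_i^\dagger)$ and $v(h_j^\dagger)$ for all $i,j\le r$. Each of these two sequences has $r+1$ distinct terms, so $g_i^\dagger\asymp h_j^\dagger$ for some $i,j$. Then $g_{i+1}'\asymp h_{j+1}'$, and (5.2)(c) gives $g_{i+1}\asymp h_{j+1}$. Taking logarithms, we find that $x_{i+2}-y_{j+2}$ is finite. In particular $p_{i+2}=p_{j+2}$.

If $p$ has infinite length, then $i=j$ by (2.1)(b), which proves (B3). If $p$ has length $0$, choose all $a_n=0$. Then $\log_{j+2}y-\log_{i+2}x$ is finite, so $y\le\exp_{j+2}x$. This proves (B2). □

In the next theorem a structure on $\mathbb R$ is taken in a language naming all its definable sets, and $\mathcal P(\mathcal R)$ is the Pfaffian closure [Sp]. We use three known results about a polynomially bounded o-minimal expansion $\mathcal R$ of the real field.

- **The valuation inequality** ([vdD, §5]; see also [Tr2, (4.1)]). If $M\prec E$ are models of $\mathrm{Th}(\mathcal R)$ and $\dim(E/M)=d<\infty$, then $v(E^\times)/v(M^\times)$ has dimension at most $d$ over the field of exponents of $\mathcal R$.

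- **[vdD-S, Theorem B].** If $\mathcal R$ defines $\exp|_{[0,1]}$, then $(\mathcal R,\exp)$ is o-minimal. Its theory has quantifier elimination and a universal axiomatization in the language with $\exp$, $\log$ and the functions definable in $\mathcal R$.

- **[LS, Main Theorem, Corollary 1 and (P3)].** Suppose $\mathcal R$ has analytic cell decomposition. Then every set $Y$ definable in $\mathcal P(\mathcal R)$ is a finite union of coordinate projections of sets $X\cap W$ with $\dim(X\cap W)\le\dim Y$. Here $X$ is definable in $\mathcal R$, and $W$ is a submanifold definable in $\mathcal P(\mathcal R)$. Moreover $W$ is an integral manifold of a $C^1$-distribution $\Delta$ definable in $\mathcal R$, that is, $T_zW=\Delta(z)$ for $z\in W$.

**(5.4) Theorem.** *Let $\mathcal R$ be a polynomially bounded o-minimal expansion of the real field. The following theories have finite rank:*

*(a) the theory of $(\mathcal R,\exp)$, if $\mathcal R$ defines $\exp|_{[0,1]}$;*

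*(b) the theory of $\mathcal P(\mathcal R)$, if $\mathcal R$ has analytic cell decomposition;*

*(c) every reduct of these theories which expands the exponential field.*

*So the results of section 4 hold for them, and in particular for $\mathbb R_{\exp}$ and $\mathbb R_{\mathrm{an},\exp}$.*

*Proof.* Let $f\in H=M\langle x\rangle$. In cases (a) and (b) we find a finite tuple $\bar z$ in $H$, containing $x$ and $f$, whose derivatives lie in the $\mathcal R$-definable closure $E$ of $M\cup\bar z$.

This suffices. An element of $E$ is an $\mathcal R$-definable function, with parameters in $M$, of a basis of $\bar z$ over $M$. Such a function is $C^1$ near this basis, so $E$ is closed under the derivation by the chain rule. The computation in (5.2)(e) remains valid for exponents $\lambda_i$ of $\mathcal R$. So new elements of $E$ with distinct values $v(g^\dagger)$ have values which are independent modulo $v(M^\times)$ over the field of exponents. By the valuation inequality, $\Psi(E)$ is finite.

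(a) Here $f$ is the value at $x$ of a term with parameters in $M$. Let $\bar z$ consist of $x$ and the values of all subterms. By induction on the subterms and the chain rule, their derivatives lie in $E$.

(b) Write $f=F(\bar c,x)$, where $F$ is definable in $\mathcal P(\mathcal R)$ and $\bar c\in M^k$ is independent over $\mathbb R$. Then $(\bar c,x)$ is independent over $\mathbb R$. Apply the result of [LS] to the graph of $F$. We obtain a point $\bar z$ of $X\cap W$ in $H$, with first coordinates $(\bar c,x,f)$, where $\dim(X\cap W)\le k+1$.

Let $C$ be an $\mathcal R$-definable $C^2$-cell of minimal dimension which contains $\bar z$ and is contained in $X$ and in the domain of $\Delta$. After shrinking $C$, the spaces $\Delta_C(z)=\Delta(z)\cap T_zC$ form a $C^1$-distribution of constant dimension on $C$.

At a real point $z\in C\cap W$, each vector of $\Delta_C(z)$ is the initial velocity of a curve in $C$ tangent to $\Delta_C$. By uniqueness for ordinary differential equations, this curve stays in $W$ for a short time. Hence $T_z(C\cap W)=\Delta_C(z)$ at all points near which $C\cap W$ is a $C^1$-manifold. This statement is first order, so it also holds in $H$.

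Since $(\bar c,x)$ is independent and $\dim(C\cap W)\le k+1$, the set $C\cap W$ is near $\bar z$ the graph of a $C^1$-map of the first $k+1$ coordinates. So $\bar z'$ is the unique vector in $\Delta_C(\bar z)$ whose first $k+1$ coordinates are $(0,\dots,0,1)$. Thus $\bar z'$ lies in $E$.

(c) Let $M$ be a model of the reduct. Embed it elementarily into the reduct of a model $N$ of the larger theory. We may assume that the type of $x$ over $N$ is finitely satisfiable in $M$. Let $F$ be $M$-definable. If $F(x)\asymp c$ with $c\in N^\times$, then $F(a)\asymp c$ for some $a\in M$. So elements of $M\langle x\rangle$ that are new over $M$ remain new over $N$, and finite rank passes to the reduct. □

## 6. Counterexamples

The first result is the converse of (4.8).

**(6.1) Proposition.** *If $T$ is not bounded at cuts, then some faithful extension is not elementary.*

*Proof.* *Case 1.* (B1) fails. Let $\operatorname{sign}p=0$ and $u(p)=\hat p$, where $u$ is definable, continuous and strictly monotone on an interval around $p$. Take an elementary extension $(N,p^{*L})$ of $(M,p^L)$ containing an element $b$ with $p^L<b<p^*$. Since $\operatorname{sign}p^*=0$, there is $\delta>G(p^*)$ with $b+\delta<p^*$. Put $q=p^*-\delta$.

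Then $b<q<p^*$, so $q$ extends $p$. Also $\operatorname{sign}q=0$ and $\hat q=\widehat{p^*}$. Hence $(N,q^L)$ is a faithful extension. It is not elementary, because $u(q)\ne u(p^*)=\hat q$.

In the other two cases we have realizations $x,y$ of $p$ with $N=M\langle x\rangle=M\langle y\rangle$. We construct a faithful extension $(N,q^L)$ with $x<q<y$. This is enough, for the following reason. We have $y=F(x)$ with $F(p)=p$. The function $F$ is increasing near $p$, since otherwise it would have a fixed point in every interval around $p$. So there is $a\in p^L$ such that $F(z)\in p^L$ for all $z\in p^L$ with $z>a$. This statement fails in $(N,q^L)$ at $z=x$.

*Case 2.* (B2) fails, so $y>\exp_nx$ for all $n$. Take $q=\{\exp_nx\mid n\in\mathbb N\}^+$. It extends $p$ and has length $0$, and $Z(p)\subseteq Z(q)$.

*Case 3.* (B3) fails. We may assume $x<y$. Let $C$ be the set of realizations $z\in N$ of $p$ such that $z_n-x_n$ is finite for some $n\ge1$. If this difference is finite for some $n\ge1$, then it is finite for all larger $n$, because $|x_n-a_n|$ is not finite.

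It follows that $C$ is convex, and that $C_n=\{z_n\mid z\in C\}$ is invariant under translation by $\mathbb Z$ for $n\ge1$. Put $q=C^+$, so that $x<q<y$. Let $q^{(n)}$ be the edge of $C_n$ corresponding to $q$. Then
$$q^{(n)}=a_n+\sigma_n\exp q^{(n+1)},$$
and $\exp q^{(n+1)}$ is the upper edge of a convex subgroup. Hence $q_n=q^{(n)}$. This cut extends $p_n$ and has signature $\sigma_n$ and centre $a_n$. As $p$ has infinite length, so has $q$, and the extension is faithful. □

**(6.2) Remark.** Condition (B2) implies that $T$ is exponentially bounded. Suppose that $F$ is definable in $M_0\models T$ and eventually exceeds every $\exp_n$. Let $M\succ M_0$ contain an element above $M_0$, and let $p=M_0^+$. Then $p$ has length $0$ and $F(p)=p$, while $F(x)>\exp_nx$ for all $n$ if $x\models p$.

**(6.3) Example.** For every sequence $(\varepsilon_n)$ in $\{-1,0,1\}$ there is a proper cut $p$ of infinite length with $\sigma_n=\varepsilon_n$ for all $n$. We can take $p>0$ and $1\in G(p)$.

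*Proof.* Let $r>0$ be a proper cut of $M$ with $1\in G(r)$, and let $\varepsilon\in\{-1,0,1\}$. Then $\exp r=G^+$ for a convex subgroup $G$ containing $1$. In an elementary extension of $(M,r^L)$ we find a positive cut $p$ of signature $\varepsilon$ whose invariance group is the interpretation of $G$. Its first derived cut is then the interpretation of $r$.

For $\varepsilon=\pm1$ take $p=a\pm G^+$ with $a>G$.

For $\varepsilon=0$ build an elementary chain $(M_k,H_k)$ starting with $(M,G)$, together with elements $\gamma_k\in M_{k+1}$ which realize $H_k^+$ over $M_k$ and lie above $H_{k+1}$. Let $(N,H)$ be the union. Put $s_k=\gamma_0+\dots+\gamma_k$ and $p=\{s_k\mid k\in\mathbb N\}^+$. We have $s_{k+1}<p<s_k+2\gamma_{k+1}$, and the $\gamma_k$ are coinitial above $H$. So $G(p)=H$. If $p$ had a centre $a\in M_k$ with $k\ge1$, then $a-s_{k-1}\in M_k$ would lie between $\gamma_k/2$ and $2\gamma_k$. This is impossible, so $\operatorname{sign}p=0$.

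Start with $r=\mathbb Z^+$ in a nonarchimedean model, and apply this step with the signatures $0,\varepsilon_n,\dots,\varepsilon_0$ in turn. The resulting cut has signatures $\varepsilon_0,\dots,\varepsilon_n,0$, hence length greater than $n$. Compactness finishes the proof. □

For $p$ as in (6.3), the cut $\exp_2p$ is the upper edge of a convex valuation ring, and its second derived cut is $p$. So the signatures alone distinguish $2^{\aleph_0}$ theories of pairs $(M,V)$ with $V$ a proper convex valuation ring. For a polynomially bounded theory with archimedean prime model there is only one such theory [vdD-L].

Finally, let $T$ be bounded at cuts. By (4.4)(b) and (6.3), the number of equivalence classes of new cuts definable in $(M,p^L)$ can be any of $1,2,\dots,\aleph_0$. If it is infinite, then by (4.2) no finitely generated extension of $M$ realizes all these cuts. By (4.5)(a), no fixed string $Q_0\dots Q_n$ then suffices in (4.7), even if parameters are allowed.
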